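\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\wc}{\check}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Dark solitons of nonlocal Gross--Pitaevskii equations with repulsive interactions: uniqueness, multiplicity and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniqueness problem for dark solitons of the one-dimensional Gross--Pitaevskii equation whose interaction potential is an arbitrary even probability measure. If the characteristic equation at a subsonic speed has a real root, we prove that there is exactly one soliton with that speed among all finite energy solutions. It is symmetric and nondegenerate, and its density dip is log-concave. If there is no real root, the density of every soliton oscillates around the background. The threshold is also sharp for uniqueness: under a mild condition on the tail of the potential, there are infinitely many solitons at each speed slightly below it. For the nematic potential we decide the uniqueness question at every speed below the Landau speed, and for the Gaussian potential we do so up to a discrete set of widths for each speed.
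\end{abstract}

\noindent{\em Keywords:} nonlocal Gross--Pitaevskii equation, dark solitons, uniqueness, nondegeneracy, bound states, nonzero conditions at infinity.

\section{Introduction}
\subsection{The problem}
Bose gases with interactions of finite range, and light beams in defocusing media with a nonlocal response, are modeled by the equation
\[
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\big(\W*(1-|\Psi|^2)\big)\quad\text{in }\R\times\R,\qquad |\Psi|\to1\ \text{ as }|x|\to\infty,
\]
where the potential $\W$ is even and has total mass one. The profile of a traveling wave $\Psi(x,t)=u(x-ct)$ solves
\begin{equation}\label{TW}\tag{$S(\W,c)$}
icu'+u''+u\big(\W*(1-|u|^2)\big)=0\quad\text{in }\R,
\end{equation}
and by conjugation it is enough to take $c\ge0$. By a \emph{soliton} we mean a nonconstant solution to \eqref{TW} in the energy space
\[
\mathcal E(\R)=\{u\in H^1_{\rm loc}(\R):\ u'\in L^2(\R),\ 1-|u|^2\in L^2(\R)\}.
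\]
Solitons are counted up to translations and constant phases, and we always write $\eta=1-|u|^2$. For $\W=\delta_0$ there is exactly one soliton for each $c$ below the speed of sound $\sqrt2$ (see \cite{BGS}), and
\begin{equation}\label{local}
\eta(x)=\frac{2-c^2}{2}\operatorname{sech}^2\Big(\frac{\sqrt{2-c^2}}{2}\,x\Big).
\end{equation}

For nonlocal potentials, de Laire and Mennuni \cite{dLM} constructed solitons by constrained minimization. De Laire and L\'opez-Mart\'inez \cite{dLLM1} (see also \cite{dLDLM}) obtained solitons for almost every $c$ below the Landau speed $c_L$, which is given by $c_L^2=\inf_\xi(\xi^2+2\wh\W(\xi))$. In \cite{dLLM2} they proved existence at all subsonic speeds under smallness conditions, constructed black solitons ($c=0$), obtained local uniqueness near \eqref{local} for potentials close to $\delta_0$, and gave a sufficient condition for $\eta$ to oscillate.

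Uniqueness is stated as an open problem in \cite{dLLM1,dLLM2}. In \cite{dLLM1} it is expected to hold for a list of examples that includes the Gaussian and the rectangular potentials. On the other hand, numerical and formal computations in optics predict bound states of several dark solitons \cite{Nikolov,Kong}. To our knowledge, neither global uniqueness nor its failure has been proved for any nonlocal potential of this kind. We show here that both occur, and that they are separated by an explicit linear criterion.

\subsection{Hypotheses and main results}
Our only standing hypothesis is that the interaction is repulsive:
\begin{itemize}
\item[(H)] $\W$ is an even Borel probability measure on $\R$.
\end{itemize}
No regularity, monotonicity or smallness is required, and $\wh\W$ may change sign. We write $\wc f(\zeta)=\int_\R e^{\zeta y}f(dy)$ for the two-sided Laplace transform, so that $\wc\W(s)\in[1,\infty]$ for $s\in\R$. The linearization of the equation for $\eta$ at $\eta=0$ is the operator $M$ below, and $\Delta_c$ is its characteristic function:
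\[
Mf=-f''+2\W*f-c^2f,\qquad \Delta_c(\zeta)=2\wc\W(\zeta)-\zeta^2-c^2 .
\]
Define the speed $c_m=c_m(\W)\in[0,\sqrt2]$ by
\[
c_m^2=\max\Big\{0,\ \inf_{s\ge0}\big(2\wc\W(s)-s^2\big)\Big\}.
\]
If $\W\ne\delta_0$, the infimum is attained, by Fatou's lemma and the exponential growth of $\wc\W$. Hence, for $c\in[0,\sqrt2)$, \emph{the function $\Delta_c$ has a real root if and only if $c\ge c_m$}. One has $c_m<\sqrt2$ exactly when $\W$ has a finite exponential moment and $\int y^2d\W<1$.

To state the results we use the \emph{real profile} $v$ of a soliton. It is $v=|u|$ if $c>0$, and $v=u$ if $c=0$, in which case $u$ can be taken real. It satisfies (see Section~\ref{sec:est})
\begin{equation}\label{G}
\G(v):=-v''+\Phi(1-v)-v\,\W*(1-v^2)=0,\qquad \Phi(r)=\frac{c^2}{4}\big((1-r)^{-3}-(1-r)\big),
\end{equation}
with $\Phi\equiv0$ if $c=0$. The linearized operator
\[
L\sigma=-\sigma''-\big(\W*\eta+\Phi'(1-v)\big)\sigma+2v\,\W*(v\sigma)
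\]
is self-adjoint in $L^2(\R)$ with domain $H^2(\R)$, and $Lv'=0$. The soliton is \emph{nondegenerate} if $\ker L=\R v'$.

\begin{theorem}\label{thm:unique}
Assume {\rm(H)} and let $c_m\le c<\sqrt2$. Then \eqref{TW} has exactly one soliton. After a translation, $\eta$ is even, positive and decreasing on $(0,\infty)$, and
\[
(\log\eta)''\le-\W*\eta<0\quad\text{in }\R .
\]
The soliton is nondegenerate. If $c>0$, then $L$ has exactly one negative eigenvalue. If $c=0$, then $L\ge0$ and $u$ can be taken odd and increasing.
\end{theorem}

The uniqueness holds in all of $\mathcal E(\R)$, with no assumption of symmetry, sign or minimality. Below $c_m$ the shape of the solitons changes.

\begin{theorem}\label{thm:osc}
Assume {\rm(H)} and let $0\le c<c_m$. Then for every soliton the function $\eta$ takes both positive and negative values.
\end{theorem}

Thus a subsonic soliton with $|u|\le1$ exists if and only if $\Delta_c$ has a real root. This confirms, for all repulsive potentials, the criterion suggested by the linear heuristics in \cite{dLLM2}. There, for general potentials, oscillations were proved under the stronger condition $\Delta_c(s)>2cs$ for all $s\ge0$. The speed $c_m$ is also where uniqueness breaks down.

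\begin{theorem}\label{thm:sharp}
Assume {\rm(H)} and $0<c_m<\sqrt2$. Suppose that $\wc\W$ is finite in a neighborhood of the smallest positive root of $\Delta_{c_m}$. Then there is $\ve>0$ such that \eqref{TW} has infinitely many solitons for every $c\in(c_m-\ve,c_m)$.
\end{theorem}

The assumption on $\wc\W$ holds whenever $\wc\W$ is finite on $\R$, or blows up at the ends of its interval of convergence.

There are two close analogues of these results. For the nonlocal Fisher--KPP equation, oscillating fronts were studied in \cite{BNPR}, and Fang and Zhao \cite{FZ} proved that monotone fronts exist exactly when the characteristic equation has a real root, and are unique \emph{among monotone fronts}. For the ODE $u''''+Pu''+u-u^2=0$, the homoclinic orbit is unique for $P\le-2$ and there are infinitely many for $P$ slightly larger \cite{AT,BCT}. The ODE methods used there are not available under (H), and \eqref{TW} has no comparison principle as it stands.

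The proof of Theorem~\ref{thm:unique} rests on a factorization $M=(s^2-\partial_x^2)(\delta_0-G)*$ with $G\ge0$, where $s$ is the smallest positive root of $\Delta_c$. We show that every soliton has $\eta>0$, that $\eta$ is log-concave, and that the soliton is nondegenerate. Each of these three steps closes because $\wc\W'(s)/s\le1$, an inequality that is exactly the statement $\Delta_c'(s)\le0$. This is why the result reaches the threshold. Symmetry comes from moving planes in integral form, in the spirit of \cite{CLO}, combined with a maximum principle for $M$ on a half-line. We then pass from nondegeneracy to uniqueness by continuation to the local equation, following the strategy of Frank and Lenzmann \cite{FL}.

\subsection{Examples and applications}
If $\W$ is supported in $[-0.7,0.7]$, then $2\wc\W(3)<9$, so $c_m=0$ and the soliton is unique at every subsonic speed. For the rectangular potential $\frac1{2\lambda}\mathbf 1_{[-\lambda,\lambda]}$ we have $c_m=0$ if and only if $\lambda^2\le\max_{t>0}t^3/(2\sinh t)$, that is $\lambda\le1.16\ldots$. For larger $\lambda<\sqrt3$, Theorems~\ref{thm:unique} and~\ref{thm:sharp} both apply.

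We can say more about the nematic and the Gaussian potentials. For $\lambda>0$, let
\begin{align}
\W_\lambda(x)&=\frac{e^{-|x|/\lambda}}{2\lambda},&\wh\W_\lambda(\xi)&=\frac1{1+\lambda^2\xi^2},&\gamma(\lambda)&=\frac{\sqrt{(2\sqrt2\lambda-1)^+}}{\lambda},\label{nem}\\
\W_\lambda(x)&=\frac{e^{-x^2/(4\lambda^2)}}{2\lambda\sqrt\pi},&\wh\W_\lambda(\xi)&=e^{-\lambda^2\xi^2},&\gamma(\lambda)&=\frac{\sqrt{(1+\ln(2\lambda^2))^+}}{\lambda}.\label{gau}
\end{align}
In both cases a direct computation gives $(c_m,c_L)=(\gamma(\lambda),\sqrt2)$ if $\lambda\le1/\sqrt2$, and $(c_m,c_L)=(\sqrt2,\gamma(\lambda))$ if $\lambda\ge1/\sqrt2$. For $c\in[0,\sqrt2)$, the set $\{\lambda:\gamma(\lambda)>c\}$ is an interval $(\lambda_-(c),\lambda_+(c))$, with $\lambda_+(0)=\infty$, and $c<c_L$ is equivalent to $\lambda<\lambda_+(c)$.

\begin{theorem}\label{thm:nem}
Let $\W_\lambda$ be the nematic potential \eqref{nem} and $c\in[0,\sqrt2)$. There is exactly one soliton if $\lambda\le\lambda_-(c)$, and there are infinitely many if $\lambda_-(c)<\lambda<\lambda_+(c)$. In particular, the black soliton is unique if and only if $\lambda\le1/\sqrt8$.
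\end{theorem}

\begin{theorem}\label{thm:gau}
Let $\W_\lambda$ be the Gaussian potential \eqref{gau} and $c\in[0,\sqrt2)$. There is exactly one soliton if $\lambda\le\lambda_-(c)$. There are infinitely many for every $\lambda\in(\lambda_-(c),\lambda_+(c))\setminus E_c$, where $E_c$ has no accumulation point in this interval and $E_0=\emptyset$. In particular, the black soliton is unique if and only if $\lambda\le1/\sqrt{2e}$.
\end{theorem}

So, for the Gaussian and rectangular potentials, the uniqueness expected in \cite{dLLM1} is true above $c_m$ and false in general. We do not know whether $E_c$ is always empty, nor whether, for a general repulsive potential, uniqueness fails at all speeds $c<\min\{c_m,c_L\}$. We do not treat potentials that change sign, speeds above $c_L$, or stability.

\subsubsection*{Organization of the paper}
Section~\ref{sec:est} contains the factorization of $M$ and the a priori estimates. Symmetry is proved in Section~\ref{sec:sym}, and the proof of Theorem~\ref{thm:unique} is completed in Section~\ref{sec:uniq}. Theorems~\ref{thm:osc} and~\ref{thm:sharp} are proved in Sections~\ref{sec:osc} and~\ref{sec:bound}, and Theorems~\ref{thm:nem} and~\ref{thm:gau} in Section~\ref{sec:ex}.

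\section{A priori estimates}\label{sec:est}
We write $V=\W*\eta$ and $f^\pm=\max\{\pm f,0\}$, and $\|\cdot\|_p$ is the norm of $L^p$. We use the following facts from \cite[Lemma 2.1]{dLLM2}.

\begin{lemma}\label{lem:reg}
Let $u$ be a soliton. Then $u$ is smooth and bounded, $u'(\pm\infty)=0$, $\eta\in H^k(\R)$ for all $k$, and
\begin{gather}
M\eta=F:=2|u'|^2+2\eta V,\label{eta}\\
c^2\eta^2+(\eta')^2=4|u'|^2(1-\eta).\label{first}
\end{gather}
If $c>0$, then $\inf|u|>0$. If $c=0$, then $u$ is real up to a constant phase.
\end{lemma}

For $c>0$, write $u=ve^{i\theta}$. Then \eqref{TW} is equivalent to \eqref{G} together with $\theta'=c\eta/(2v^2)$. Hence solitons correspond to the nonconstant positive solutions $v\in1+H^2(\R)$ of \eqref{G}. The function $\Phi$ is convex on $(-\infty,1)$, with $\Phi(0)=0$ and $\Phi'(0)=c^2$. Moreover,
\begin{equation}\label{LM}
(L-M)\sigma=\big(c^2-\Phi'(1-v)-V\big)\sigma+2\int_\R\big(v(\cdot)v(\cdot-y)-1\big)\sigma(\cdot-y)\,d\W(y).
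\end{equation}
For each $y$ the coefficients vanish at infinity, so $L-M$ is compact from $H^2$ to $L^2$.

We introduce the quadratic expression
\[
R[f](x)=\frac12\int_\R\int_{x-|y|}^{x}\big(f'(t)f(t+|y|)-f(t)f'(t+|y|)\big)\,dt\,d\W(y).
\]
It satisfies $R[f]'=f'\,\W*f-f\,\W*f'$, that is,
\begin{equation}\label{R}
\big(f\,\W*f+R[f]\big)'=2f'\,\W*f,
\end{equation}
and $R[f]$ vanishes at infinity if $f\in H^2(\R)$. Equation \eqref{TW} gives $(|u'|^2)'=V\eta'$. Therefore, with $R=R[\eta]$,
\begin{equation}\label{kin}
2|u'|^2=\eta V+R .
\end{equation}

\subsection{Factorization of the linear operator}
From here to the end of Section~\ref{sec:uniq} we assume that $c_m\le c<\sqrt2$. We denote by $s$ the smallest positive root of $\Delta_c$, and set
\[
\Lambda=s^2+c^2=2\wc\W(s),\qquad k(x)=\frac{e^{-s|x|}}{2s},\qquad G(x)=\frac1s\int_\R\sinh\big(s(|y|-|x|)^+\big)\,d\W(y).
\]

\begin{lemma}\label{lem:fact}
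The function $G$ is even, nonnegative and nonincreasing on $(0,\infty)$, with $\|G\|_1=1-(2-c^2)/s^2<1$. For $f\in H^1(\R)$,
\begin{equation}\label{fact}
2\W*f=\Lambda f-G*(s^2f-f''),\qquad Mf=(s^2-\partial_x^2)(f-G*f).
\end{equation}
Moreover,
\begin{equation}\label{kappa}
\kappa:=\int_\R|y|\,\frac{\sinh(s|y|)}{s}\,d\W(y)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $g_y(x)=s^{-1}\sinh(s(|y|-|x|)^+)$ satisfies $g_y''-s^2g_y=\delta_y+\delta_{-y}-2\cosh(sy)\delta_0$ and $\int g_y=2(\cosh(sy)-1)/s^2$. Integrating in $d\W(y)$ gives \eqref{fact} and the value of $\|G\|_1$. Since $\Delta_c>0$ on $[0,s)$, the left derivative of $\Delta_c$ at $s$ is nonpositive. By monotone convergence it equals $2s(\kappa-1)$.
\end{proof}

In particular the symbol $\Delta_c(i\xi)$ of $M$ is at least $(1-\|G\|_1)(s^2+\xi^2)$. So $M:H^2\to L^2$ is invertible, and its inverse is the convolution with $K=\sum_{n\ge0}G^{*n}*k\ge k$, where $\|K\|_1=1/(2-c^2)$. We will use repeatedly that
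\begin{equation}\label{P}
f\in L^2(\R)\ \text{ and }\ f^-\le G*f^-\quad\Longrightarrow\quad f\ge0,
\end{equation}
which follows from Young's inequality. We also need a Sturm comparison estimate.

\begin{lemma}\label{lem:sturm}
If $f>0$ and $f''\le s^2f$ on $[a,b]$, then $f(a)f(b)\int_a^bf^{-2}\le\sinh(s(b-a))/s$.
\end{lemma}

\begin{proof}
The function $z(x)=f(a)f(x)\int_a^xf^{-2}$ satisfies $z(a)=0$, $z'(a)=1$ and $z''=(f''/f)z\le s^2z$. Hence $sz(b)-\sinh(s(b-a))=\int_a^b\sinh(s(b-x))(z''-s^2z)\,dx\le0$.
\end{proof}

\subsection{Positivity and log-concavity}
The right-hand side of \eqref{eta} has no sign a priori. The next proof shows that it acquires one after convolution with $k$.

\begin{proposition}\label{prop:pos}
Every soliton satisfies
\begin{equation}\label{pos}
0<\eta\le1,\qquad \eta''\le s^2\eta,\qquad|\eta'|\le s\eta,\qquad 0<V\le\tfrac12\Lambda\eta .
\end{equation}
\end{proposition}

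\begin{proof}
For $z,w\in\C$ we have the identity $(1-|z|^2)(1-|w|^2)=|1-z\bar w|^2-|z-w|^2$. Together with the Cauchy--Schwarz inequality and the evenness of $\W$, it gives
\[
\eta V(x)\ge-\int_\R|u(x+y)-u(x)|^2d\W(y)\ge-\int_\R|y|\int_0^{|y|}\frac{|u'(x+t)|^2+|u'(x-t)|^2}{2}\,dt\,d\W(y).
\]
Since $k(x+t)+k(x-t)\le2\cosh(st)\,k(x)$, convolving with $k$ yields $k*(\eta V)\ge-\kappa\,k*|u'|^2$. By \eqref{eta}, \eqref{fact} and \eqref{kappa},
\[
\eta-G*\eta=k*F\ge2(1-\kappa)\,k*|u'|^2\ge0 .
\]
So $\eta\ge0$ by \eqref{P}. Then $F\ge2|u'|^2$ is nonnegative and not identically zero, and $\eta=K*F>0$. The function $m=s^2\eta-\eta''$ solves $m-G*m=F$, so $m\ge0$ by \eqref{P}. Finally, $\eta=k*m$ and $|k'|=sk$ give $|\eta'|\le s\eta$, and \eqref{fact} gives $2V=\Lambda\eta-G*m\le\Lambda\eta$.
\end{proof}

\begin{proposition}\label{prop:log}
Every soliton satisfies $R\ge0$ and $(\log\eta)''\le-V$.
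\end{proposition}

\begin{proof}
Let $\omega=(\eta')^2-\eta\eta''=-\eta^2(\log\eta)''$. We compute $(\eta')^2$ from \eqref{first} and $\eta''$ from \eqref{eta}, and use \eqref{kin}. The terms containing $c$ cancel, and we find
\begin{equation}\label{omega}
\omega=\eta^2V+(2-\eta)R .
\end{equation}
On the other hand, the definition of $R$ can be written as
\begin{equation}\label{Romega}
R(x)=\frac12\int_\R\int_{x-|y|}^x\eta(t)\eta(t+|y|)\Big(\int_t^{t+|y|}\frac{\omega}{\eta^2}\Big)\,dt\,d\W(y).
\end{equation}
Suppose that $\inf\omega=-\mu<0$. The infimum is attained, since $\omega$ vanishes at infinity. By \eqref{pos}, Lemma~\ref{lem:sturm} applies to $\eta$, so \eqref{Romega} gives $R\ge-\kappa\mu/2\ge-\mu/2$. At a minimum point of $\omega$, \eqref{omega} then yields $-\mu\ge\eta^2V-\mu$, which is impossible. Hence $\omega\ge0$. It follows from \eqref{Romega} that $R\ge0$, and from \eqref{omega} that $\omega\ge\eta^2V$.
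\end{proof}

Thus $\eta$ has a single critical point, which is a nondegenerate maximum. Until the end of Section~\ref{sec:uniq} we place it at the origin. If $c=0$, then $u'$ does not vanish by \eqref{kin}, and $u(0)=0$ by \eqref{first}. In that case we choose the sign so that $u$ is increasing.

\begin{lemma}\label{lem:bounds}
Every soliton satisfies
\[
|u'|^2\le\frac\Lambda4\eta^2,\qquad |u|^2\ge\frac{c^2}{\Lambda},\qquad\eta(0)\ge\frac{2(2-c^2)}{3\Lambda},\qquad\eta(x)\le Ce^{-|x|/C},
\]
where $C$ depends only on $c$ and on an upper bound for $s$.
\end{lemma}

\begin{proof}
We integrate $(|u'|^2)'=V\eta'$ from $\pm\infty$. Since $\eta$ is monotone on each half-line and $V\le\Lambda\eta/2$, we get the first bound. The second one follows from \eqref{first} at $x=0$. Next, $F\le\frac32\Lambda\eta^2$ and $\eta=K*F$ give the third one. By Proposition~\ref{prop:log} and \eqref{pos}, $\int\eta=\int V\le2s$, so $\eta(x)\le2s/|x|$. Hence $\eta(\pm x_1)\le\eta(0)/e$ for $x_1=2es/\eta(0)$, and the concavity of $\log\eta$ gives $\eta(x)\le e^{-|x|/x_1}$ for $|x|\ge x_1$.
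\end{proof}

\section{Symmetry of the solitons}\label{sec:sym}
Since $\W$ need not be monotone, convolution with $\W$ does not preserve the sign of odd functions on a half-line. We therefore work with the truncation of $M$ to $(0,\infty)$. Functions on $(0,\infty)$ are extended by zero, and $\psi^\vee(x)=\psi(-x)$. The form $\langle M\psi,\psi\rangle$ is equivalent to the square of the $H^1$ norm. So for each $h\in H^{-1}(0,\infty)$ there is a unique $Sh\in H^1_0(0,\infty)$ such that $MSh=h$ in $(0,\infty)$.

\begin{lemma}\label{lem:half}
{\rm(i)} Let $h\ne0$ be the sum of a nonnegative function in $L^2(0,\infty)$ and a nonnegative multiple of $\delta_a$, with $a>0$. Then $Sh>0$ in $(0,\infty)$.

{\rm(ii)} If $\psi\in H^1_0(0,\infty)$, $e\in L^2(0,\infty)$ and $0\le\psi\le S(2\W*\psi^\vee+e)$, then $\|\psi\|_2+\|\psi\|_\infty\le C\|e\|_2$.
\end{lemma}

\begin{proof}
(i) Let $\vp=Sh$ and $\chi=\vp'+s\vp$. Then $\chi\in L^2(\R)$ vanishes on $(-\infty,0)$, and $(s-\partial_x)(\chi-G*\chi)=h$ in $(0,\infty)$ by \eqref{fact}. Hence
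\[
(\chi-G*\chi)(x)=\int_x^\infty e^{-s(y-x)}h(dy)\ge0\quad\text{for a.e. }x>0 .
\]
By \eqref{P}, $\chi\ge0$, and the same formula shows that $\chi>0$ to the right of the origin. Therefore $\vp(x)=\int_0^xe^{-s(x-y)}\chi(y)\,dy>0$ for $x>0$.

(ii) The operator $T\psi=S(2\W*\psi^\vee)$ preserves positivity, and it is symmetric on $H^1_0(0,\infty)$ for the scalar product $\langle M\cdot,\cdot\rangle$. Since $\psi$ and $\psi^\vee$ are supported in opposite half-lines,
\[
\langle M\psi,\psi\rangle\pm\langle MT\psi,\psi\rangle=\tfrac12\big\langle M(\psi\pm\psi^\vee),\psi\pm\psi^\vee\big\rangle\ge\ve\langle M\psi,\psi\rangle
\]
for some $\ve>0$. So $T$ has norm less than one. Iterating $\psi\le T\psi+Se$, we get $0\le\psi\le(I-T)^{-1}Se$, and the last function is bounded in $H^1$ by $C\|e\|_2$.
\end{proof}

\begin{proposition}\label{prop:sym}
For every soliton, $\eta$ is even.
\end{proposition}

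\begin{proof}
Let $\rho=|u|$ and $r=1-\rho\in(0,1]$. By \eqref{G},
\[
r''=\rho V-\Phi(r)-\nu\delta_0,
\]
where $\nu=0$ if $c>0$ and $\nu=2u'(0)>0$ if $c=0$. Given $a>0$, we write $f_\pm(x)=f(a\pm x)$ for any function $f$. We set $\vp=\vp_a=r_--r_+$ on $(0,\infty)$, so that $\vp\in H^1_0(0,\infty)$. Our goal is to prove that $\vp_a\ge0$ for all $a>0$.

\emph{Step 1: the equation for $\vp$.} Let $q=\rho_++\rho_-\in[0,2]$. On $(0,\infty)$ we have $\eta_--\eta_+=q\vp$, hence $V_--V_+=\W*(q\vp)-\W*(q\vp)^\vee$. Also,
\[
\rho_-V_--\rho_+V_+=-V_-\vp+\rho_+(V_--V_+),\qquad\Phi(r_-)-\Phi(r_+)=(c^2+\beta)\vp,
\]
where $0\le\beta\le C\max\{r_-,r_+\}$. It follows that $M\vp=P\vp+\nu\delta_a$ in $(0,\infty)$, where
\[
P\psi=(V_-+\beta)\psi+\W*\big((r_++r_-)\psi\big)+r_+\W*(q\psi)+\rho_+\W*(q\psi)^\vee .
\]
The operator $P$ is bounded on $L^2(0,\infty)$ and preserves positivity. By Lemma~\ref{lem:half}(i), the negative part $\psi=\vp^-$ satisfies $\psi\le SP\psi$. Where $\psi>0$ we have $r_-<r_+$, and also $V_-\le\Lambda r_-$ by \eqref{pos}. Thus
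\[
P\psi\le2\W*\psi^\vee+Cr_+\psi+2\W*(r_+\psi)+2r_+\W*\psi ,
\]
and Lemma~\ref{lem:half}(ii) gives, with $C$ independent of $a$,
\begin{equation}\label{mp}
\|\psi\|_2+\|\psi\|_\infty\le C\big(\|r_+\psi\|_{L^2(0,\infty)}+\|r_+\W*\psi\|_{L^2(0,\infty)}\big).
\end{equation}

\emph{Step 2: moving the plane.} Since $r$ decreases on $(0,\infty)$, we have $r_+(x)\le\min\{r(a),r(x)\}$ for $x>0$. So \eqref{mp} implies that $\vp_a\ge0$ for large $a$. Let $a_0$ be the infimum of those $a>0$ such that $\vp_{a'}\ge0$ for all $a'\ge a$, and suppose that $a_0>0$. Then $\vp_{a_0}\ge0$, and $\vp_{a_0}(a_0)=r(0)-r(2a_0)>0$. By Step 1 and Lemma~\ref{lem:half}(i), $\vp_{a_0}>0$ in $(0,\infty)$.

Choose $a_n\to a_0$ with $\vp_{a_n}^-\ne0$, and let $\psi_n=\vp_{a_n}^-/\|\vp_{a_n}^-\|_2$. These functions satisfy \eqref{mp}, so they are uniformly bounded. They tend to $0$ at every point, because $\vp_{a_0}>0$. Since $r\in L^2$, dominated convergence shows that the right-hand side of \eqref{mp} tends to $0$. This contradicts $\|\psi_n\|_2=1$.

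Hence $a_0=0$, and $r(-x)\ge r(x)$ for $x>0$. The reverse inequality follows by considering the soliton $\bar u(-x)$.
\end{proof}

\section{Nondegeneracy and uniqueness}\label{sec:uniq}
By Proposition~\ref{prop:sym}, the real profile $v$ is even if $c>0$ and odd if $c=0$. In both cases $g=vv'=-\eta'/2$ is odd, and positive on $(0,\infty)$.

\begin{lemma}\label{lem:g}
We have $g''\le s^2g$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eta} and using $(|u'|^2)'=V\eta'$, we get $g''=2(1-\eta)\W*g-(c^2+4V)g$. By \eqref{fact}, the odd function $\mu=s^2g-g''$ therefore satisfies
\[
\mu=(\Lambda\eta+4V)g+(1-\eta)\,G*\mu .
\]
For $x>0$ we have $G*\mu(x)=\int_0^\infty(G(x-y)-G(x+y))\mu(y)\,dy$, and this kernel lies between $0$ and $G(x-y)$. So \eqref{P} applies to $\mu\mathbf 1_{(0,\infty)}$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Every soliton is nondegenerate. Moreover, $L\ge0$ if $c=0$, and $L$ has exactly one negative eigenvalue if $c>0$.
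\end{proposition}

\begin{proof}
Let $h\in\mathcal C_c^\infty(\R)$. Since $Lv'=0$, an integration by parts gives
\[
\langle L(v'h),v'h\rangle=\int_\R(v')^2(h')^2-\int_\R\int_\R g(x)g(x+|y|)\big(h(x+|y|)-h(x)\big)^2dx\,d\W(y).
\]
Let $a=x$ and $b=x+|y|$. If $a\le0\le b$, then $g(a)g(b)\le0$. Otherwise, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:sturm} and~\ref{lem:g}, applied to $|g|$, give
\[
g(a)g(b)\big(h(b)-h(a)\big)^2\le g(a)g(b)\int_a^bg^{-2}\int_a^bg^2(h')^2\le\frac{\sinh(s|y|)}{s}\int_a^bg^2(h')^2 .
\]
So the double integral is at most $\kappa\int g^2(h')^2$. As $\kappa\le1$ and $g^2=(1-\eta)(v')^2$, we obtain
\begin{equation}\label{coerc}
\langle L\sigma,\sigma\rangle\ge\int_\R\eta\,(v')^2(h')^2\quad\text{for }\sigma=v'h .
\end{equation}
Multiplying by cut-off functions, we extend \eqref{coerc} to all $\sigma\in H^2(\R)$ such that $h=\sigma/v'$ is smooth.

The eigenfunctions of $L$ are smooth, and its essential spectrum is positive by \eqref{LM}. If $c=0$, then $v'>0$, and \eqref{coerc} proves the result.

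Let $c>0$. Then $v'$ vanishes only at the origin, where $v''\neq0$. So \eqref{coerc} applies to every smooth $\sigma\in H^2(\R)$ with $\sigma(0)=0$, and $L$ has at most one negative eigenvalue. Let $r=1-v$. A computation using \eqref{G} gives
\[
Lr=\Phi(r)-r\Phi'(r)-\W*r^2-2r\,\W*(rv)<0 .
\]
Hence $\langle Lr,r\rangle<0$, and there is exactly one negative eigenvalue. Finally, let $\sigma\in\ker L$ and $t=\sigma(0)/r(0)$. Applying \eqref{coerc} to $\sigma-tr$ gives $t^2\langle Lr,r\rangle\ge0$, so $t=0$. Then \eqref{coerc} shows that $\sigma/v'$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Only existence and uniqueness remain to be proved. Let $\W^t=(1-t)\delta_0+t\W$ for $t\in[0,1]$. Since $2\wc\W^t(s)\le s^2+c^2$, the characteristic function of $\W^t$ has a root in $(0,s]$. So all the previous results apply to $\W^t$, and Lemma~\ref{lem:bounds} holds uniformly in $t$.

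If $c>0$, let $X$ be the set of even positive functions in $1+H^2(\R)$. If $c=0$, let $X$ be the set of odd functions in $\tanh+H^2(\R)$. Let $\mathcal S$ be the set of $(t,v)\in[0,1]\times X$ such that $v$ is a nonconstant solution to \eqref{G} with the potential $\W^t$. By Propositions~\ref{prop:log} and~\ref{prop:sym}, the fiber of $\mathcal S$ over $t$ is in bijection with the set of solitons for $\W^t$.

By Lemma~\ref{lem:bounds}, \eqref{pos} and \eqref{G}, the functions $\eta$, $v'$ and $v''$ decay exponentially, uniformly on $\mathcal S$. Also $\eta(0)$ is bounded away from $0$, and so is $v$ when $c>0$. The Ascoli theorem and \eqref{G} then show that $\mathcal S$ is compact in $[0,1]\times X$.

At each point of $\mathcal S$, the operator $L$ is Fredholm of index zero from $H^2$ to $L^2$, restricted to functions with the parity of $v$. It is injective there by Proposition~\ref{prop:nondeg}, because $v'$ has the opposite parity. By the implicit function theorem, the projection $\mathcal S\to[0,1]$ is a local homeomorphism. Since $\mathcal S$ is compact, all its fibers have the same cardinality. The fiber over $t=0$ is the single soliton \eqref{local}.
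\end{proof}

\section{Solitons with oscillations}\label{sec:osc}
\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Here $\Delta_c>0$ on $\R$ and $\W\ne\delta_0$. We first build a test function. Let $\W_n$ be the restriction of $\W$ to $[-n,n]$, and
\[
f_n(s)=\Big(2-\frac1n\Big)\int_\R e^{-y^2/(2n)}\cosh(sy)\,d\W_n(y)-s^2-c^2-\frac2n .
\]
These functions are continuous and increase to $\Delta_c$. For large $n$ they tend to $+\infty$ as $|s|\to\infty$. So the sets $\{f_n\le0\}$ are eventually compact and decrease to the empty set, and we can fix $n$ with $f_n>0$ on $\R$. Let $\ve=1/n$ and $\phi(x)=e^{-x^2/(2n)}$. Since $\phi''\le(x/n)^2\phi$, the inequality $f_n(x/n)>0$ gives
\begin{equation}\label{test}
(2-\ve)\W_n*\phi\ge\phi''+(c^2+2\ve)\phi .
\end{equation}

Suppose that $\eta\le0$. Then $F\ge2|u'|^2$, and $M\phi>0$ by \eqref{test}. So $0<\int F\phi=\int\eta M\phi\le0$, which is absurd.

Suppose now that $\eta\ge0$, and let $r=1-|u|\ge0$. For large $x$ we have $r''+\Phi(r)=(1-r)\W*(2r-r^2)$. Since $r\to0$ at infinity, there is $x_0$ such that
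\[
r''+(c^2+\ve)r\ge(2-\ve)\W_n*r\quad\text{on }[x_0,\infty).
\]
We multiply by $\phi_a=\phi(\cdot-a)$, with $a$ large, and integrate by parts over $(x_0,\infty)$. With $x_1=x_0+n$, this yields
\[
(2-\ve)\int_{x_1}^\infty r\,\W_n*\phi_a\le\int_{x_1}^\infty r\big(\phi_a''+(c^2+\ve)\phi_a\big)+Ca^2\phi_a(x_1).
\]
By \eqref{test}, $\ve\int_{x_1}^\infty r\phi_a\le Ca^2\phi_a(x_1)$. For $x>x_1$, the quotient $\phi_a(x)/\phi_a(x_1)$ grows exponentially in $a$. Letting $a\to\infty$, we conclude that $r=0$ on $[x_1,\infty)$.

By \eqref{eta}, $\eta\not\equiv0$, so its support has a largest point $b$. On $(b,\infty)$ we have $u'=0$ by \eqref{first}, and then $V=0$ by \eqref{eta}. Since $\eta$ is continuous and nonnegative, it follows that $\eta(x-y)=0$ for all $x>b$ and all $y$ in the support of $\W$. Choosing $y>0$ contradicts the definition of $b$.
\end{proof}

\section{Bound states of solitons}\label{sec:bound}
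In this section we assume that $\Delta_c(i\xi)>0$ for all $\xi\in\R$, that is $c<c_L$. A soliton is called \emph{symmetric} if $v$ is even when $c>0$, and if $v$ is odd with $v(+\infty)=1$ when $c=0$. We begin with the expansion of the tail.

\begin{lemma}\label{lem:tail}
Let $u$ be a soliton and $0<b<a$. Assume that $\wc\W(a)<\infty$ and $e^{a|\cdot|}F\in L^2(\R)$. Assume also that the zeros of $\Delta_c$ in $0<\Re\zeta\le b$ are simple, and that none has real part $b$. Then, summing over these finitely many zeros,
\[
\eta(x)=-\sum_\zeta\frac{\wc F(\zeta)}{\Delta_c'(\zeta)}e^{-\zeta x}+O(e^{-bx})\quad\text{as }x\to+\infty,
\]
and this expansion can be differentiated once.
\end{lemma}

\begin{proof}
By \eqref{eta}, $\eta(x)=\frac1{2\pi i}\int_{i\R}e^{-\zeta x}\wc F(\zeta)\Delta_c(\zeta)^{-1}d\zeta$. In the strip $0\le\Re\zeta\le b$, the function $\wc F$ is bounded and square integrable on vertical lines, and $|\Delta_c(\zeta)|\ge|\zeta|^2/2$ for large $|\zeta|$. It suffices to move the contour to $\Re\zeta=b$.
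\end{proof}

The next result glues two distant copies of a soliton by a Lyapunov--Schmidt reduction. For ODEs, this is the classical mechanism by which a saddle-focus generates multiple pulses \cite{Dev,BCT}.

\begin{proposition}\label{prop:glue}
Let $u$ be a symmetric nondegenerate soliton. Assume that, as $x\to+\infty$,
\begin{equation}\label{tail}
\eta(x)=\Re\sum_{j=1}^NA_je^{-\zeta_jx}+O(e^{-(\alpha+\delta)x}),
\end{equation}
and that this expansion can be differentiated once. Here $N\ge1$, $A_j\ne0$, $0<\delta<\alpha$, $\wc\W(\alpha+2\delta)<\infty$, and the $\zeta_j=\alpha+i\beta_j$ are distinct simple zeros of $\Delta_c$ with $\beta_j>0$. Then \eqref{TW} has infinitely many solitons.
\end{proposition}

\begin{proof}
\emph{Step 1: the approximate solution.} For large $d$, let $r_1(x)=1-v(d+x)$ and $r_2(x)=1-v(d-x)$, and consider the even functions
\[
v_d=1-r_1-r_2,\qquad Z_d(x)=v'(d+x)+v'(d-x).
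\]
With $V_1=V(d+\cdot)$ and $V_2=V(d-\cdot)$, we have
\[
\G(v_d)=\Phi(r_1+r_2)-\Phi(r_1)-\Phi(r_2)+r_2V_1+r_1V_2+2v_d\,\W*(r_1r_2).
\]
Since $|1-v(x)|+|v'(x)|+|V(x)|\le Ce^{-\alpha x^+}$, it follows that $\|\G(v_d)\|_2\le C\sqrt d\,e^{-2\alpha d}$.

\emph{Step 2: reduction.} Let $L_d$ be the linearization of $\G$ at $v_d$. We claim that the map
\[
(\psi,\mu)\mapsto\big(L_d\psi-\mu Z_d,\ \langle\psi,Z_d\rangle\big),
\]
from $H^2_{\rm even}\times\R$ to $L^2_{\rm even}\times\R$, has a uniformly bounded inverse for large $d$. It is Fredholm of index zero by \eqref{LM}. If the claim fails, there are $d_n\to\infty$ and $(\psi_n,\mu_n)$ of norm one whose images tend to $0$. Along a subsequence, $\mu_n\to\mu$ and $\psi_n(\cdot-d_n)\rightharpoonup\psi$ in $H^2$, where $L\psi=\mu v'$ and $\langle\psi,v'\rangle=0$. Testing with $v'$ gives $\mu=0$, and then $\psi=0$ by nondegeneracy. Since $\psi_n$ is even, it tends to $0$ uniformly on the sets at bounded distance from $\pm d_n$. The coefficients in \eqref{LM} are small away from these points, so $(L_{d_n}-M)\psi_n\to0$ in $L^2$. Hence $M\psi_n\to0$ in $L^2$, and $\psi_n\to0$ in $H^2$, a contradiction.

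By the contraction principle, for large $d$ there are $\mu_d\in\R$ and an even function $w=v_d+\psi_d$, both continuous in $d$, such that
\begin{equation}\label{red}
\G(w)=\mu_dZ_d,\qquad\|\psi_d\|_{H^2}\le C\sqrt d\,e^{-2\alpha d}.
\end{equation}

\emph{Step 3: the sign of $\mu_d$.} Let $\tilde\eta=1-w^2$, and define the quadratic expression
\[
\Ha[f]=(f')^2+c^2f^2-2f\,\W*f-2R[f],
\]
which satisfies $\Ha[f]'=-2f'Mf$ by \eqref{R}. We multiply \eqref{red} by $w'$ and integrate over $(0,\infty)$. Using $w'(0)=0$ and \eqref{R}, we get
\begin{equation}\label{force}
8\mu_d\int_0^\infty Z_dw'=\Big(\frac{c^2\tilde\eta^2}{1-\tilde\eta}-2\tilde\eta\,\W*\tilde\eta-2R[\tilde\eta]\Big)(0)=\Ha[\tilde\eta](0)+O(e^{-3\alpha d}).
\end{equation}
The integral on the left tends to $-\|v'\|_2^2$. Let $f_d(x)=2\Re\sum_jA_je^{-\zeta_jd}\cosh(\zeta_jx)$. For all $x\in\R$,
\[
|f_d|+|f_d'|\le Ce^{-\alpha(d-|x|)},\qquad|\tilde\eta-f_d|+|\tilde\eta'-f_d'|\le Ce^{-(\alpha+\delta)(d-|x|)} .
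\]
For $|x|\le d$ the second bound follows from \eqref{tail} and \eqref{red}, and for $|x|\ge d$ it follows from the first one. Since $\wc\W(\alpha+2\delta)<\infty$, we deduce that $\Ha[\tilde\eta](0)=\Ha[f_d](0)+O(e^{-(2\alpha+\delta)d})$.

Let $\zeta,\zeta'$ be zeros of $\Delta_c$. The symmetric bilinear form associated with $\Ha$, evaluated at $e^{\zeta x}$ and $e^{\zeta'x}$, is a multiple of $e^{(\zeta+\zeta')x}$. It is also constant in $x$, because both exponentials are annihilated by $M$. So it vanishes unless $\zeta+\zeta'=0$. A direct computation gives
\[
\Ha[\cosh(\zeta\,\cdot)](0)=c^2-2\wc\W(\zeta)+\zeta\wc\W'(\zeta)=\tfrac12\zeta\Delta_c'(\zeta).
\]
Therefore
\[
\Ha[f_d](0)=e^{-2\alpha d}\,\Re\sum_jA_j^2\zeta_j\Delta_c'(\zeta_j)e^{-2i\beta_jd}.
\]
The last factor is a nonzero trigonometric sum with mean zero. Its upper limit as $d\to\infty$ is positive and its lower limit is negative. By \eqref{force} and continuity, $\mu_d=0$ along a sequence $d\to\infty$. The corresponding functions $w$ solve \eqref{G} and have two dips at distance close to $2d$. They give infinitely many distinct solitons.
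\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $s$, $G$ and $K$ be as in Section~\ref{sec:est} for the speed $c_m$. By \eqref{fact},
\[
\Delta_{c_m}(\zeta)=(s^2-\zeta^2)\big(1-\wc G(\zeta)\big)
\]
in a strip wider than $|\Re\zeta|\le s$. As $\Delta_{c_m}\ge0$ on $\R$, the root $s$ is multiple, so $\wc G(s)=1$. Since $G$ is an even nonnegative function, $\wc G'(s)>0$, and $|\wc G(\zeta)|<1$ whenever $|\Re\zeta|\le s$ and $\zeta\ne\pm s$. Hence, for some $\delta\in(0,s/6)$, we have $\wc\W(s+3\delta)<\infty$, and the only zero of $\Delta_{c_m}$ in $0\le\Re\zeta\le s+3\delta$ is the double zero $s$.

Let $c<c_m$ be close to $c_m$. By Rouch\'e's theorem, $\Delta_c$ has exactly two zeros in $0\le\Re\zeta\le s+2\delta$, and they tend to $s$ as $c\to c_m$. They are not real, so they form a pair $\zeta_c,\bar\zeta_c$ of simple zeros.

The soliton $v_m$ of speed $c_m$ decays exponentially and satisfies $\eta\le\frac32\Lambda K*\eta^2$. Since $\wc K(a)<\infty$ for $0\le a<s$, iterating this inequality gives $\eta=O(e^{-a|x|})$ for all $a<s$. The same holds for $v_m'$ and $v_m''$. Let $\ell=3s/4$, and consider the spaces of even functions $f$ such that $\cosh(\ell x)f$ belongs to $H^2$, respectively to $L^2$. Between these spaces $M$ is invertible, because $\Delta_{c_m}$ has no zeros in $|\Re\zeta|\le\ell$. Moreover $L-M$ is compact, and $L$ is injective by Proposition~\ref{prop:nondeg}. The implicit function theorem thus gives symmetric solitons $v_c$, for $c$ near $c_m$, such that $v_c-v_m\to0$ in the weighted $H^2$ norm. They are nondegenerate, because $0$ is a simple isolated eigenvalue of $L$ at $c=c_m$.

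The corresponding right-hand sides $F_c=2(v_c')^2+c^2\eta_c^2/(2v_c^2)+2\eta_c\,\W*\eta_c$ are quadratic at infinity. So $e^{2\ell|\cdot|}(F_c-F_{c_m})\to0$ in $L^2$, where $2\ell>s+3\delta$. Consequently $\wc F_c(\zeta_c)\to\wc F_{c_m}(s)$, and this limit is positive because $F_{c_m}>0$. Lemma~\ref{lem:tail} with $b=s+2\delta$ now gives \eqref{tail}, with $N=1$ and $A_1\neq0$, and Proposition~\ref{prop:glue} concludes the proof.
\end{proof}

\section{Proofs of the examples}\label{sec:ex}
Let $\W_\lambda$ be given by \eqref{nem} or \eqref{gau}. The uniqueness statements in Theorems~\ref{thm:nem} and~\ref{thm:gau} are cases of Theorem~\ref{thm:unique}. For the multiplicity we need one soliton to start from, and in the Gaussian case it must be nondegenerate.

\subsection{Nondegenerate solitons beyond the threshold}
\begin{lemma}\label{lem:black}
For every $\lambda>0$ there is a symmetric nondegenerate soliton with $c=0$.
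\end{lemma}

\begin{proof}
We have $\wh\W_\lambda\ge(1-\lambda^2\xi^2)^+$. Under this condition, \cite[Theorem 1.5]{dLLM2} provides a solution $u$ that minimizes the energy $\frac12\int(u')^2+\frac14\int\eta V$ among real odd functions in $\mathcal E(\R)$. Its zeros are simple, since $u''=-Vu$. The function $\operatorname{sgn}(x)|u|$ is also a minimizer, hence of class $\mathcal C^1$. So $u$ vanishes only at the origin.

Let $\sigma\in\ker L$. Subtracting a multiple of $u'$, we may assume that $\sigma(0)=0$. Then
\[
0=\langle L\sigma,\sigma\rangle=\int_\R u^2\big((\sigma/u)'\big)^2+2\int_\R u\sigma\,\W_\lambda*(u\sigma),
\]
and $\sigma=0$ because $\wh\W_\lambda>0$.
\end{proof}

Set $Y=|\eta|+|\eta'|+|V|$.

\begin{lemma}\label{lem:decay}
Let $c\in[0,\sqrt2)$ and let $I\subset(0,\lambda_+(c))$ be compact. There are $\ve,a,C>0$ such that every soliton with $\lambda\in I$ satisfies $\sup Y>\ve$ and
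\[
Y(x)\le C\|F\|_\infty e^{-a(|x|-x_0)}\quad\text{in }\R,\qquad\text{where }x_0=\max\{|x|:Y(x)=\ve\}.
\]
\end{lemma}

\begin{proof}
For some $a>0$ and all $\lambda\in I$, $\Delta_c$ is analytic and has no zeros in $|\Re\zeta|\le2a$. Let $K$ be the kernel of $M^{-1}$ and $\mathcal K=|K|+|K'|+\W_\lambda*|K|$. By Plancherel's identity on the lines $\Re\zeta=\pm2a$, we have $\int\mathcal Ke^{a|x|}\le C_1$. Also $Y\le\mathcal K*|F|$, and \eqref{first} shows that $|F|\le2Y^2$ wherever $Y\le1/2$. Take $\ve\le\min\{1/2,1/(4C_1)\}$. If $\sup Y\le\ve$, then $\sup Y\le\frac12\sup Y$, so $\eta\equiv0$, which is excluded. The decay follows by iterating
\[
Y\le2\ve\,\mathcal K*Y+\|F\|_\infty\,\mathcal K*e^{-a(|\cdot|-x_0)}.\qedhere
\]
\end{proof}

Now fix $c\in(0,\sqrt2)$. We follow the soliton of Theorem~\ref{thm:unique} in the class of functions with nonnegative Fourier transform, a class familiar from the theory of long waves \cite{Alb}. By \eqref{eta} and \eqref{kin}, $M\eta=3\eta V+R$. Taking Fourier transforms and symmetrizing, we find that the measure $m=\wh\eta\,d\xi/(2\pi)$ satisfies
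\begin{equation}\label{fourier}
m=\mathcal T(m,m).
\end{equation}
Here $\Delta_c(i\xi)\,\mathcal T(m,m')$ is the image of the measure $B\,m\otimes m'$ under $(\xi_1,\xi_2)\mapsto\xi_1+\xi_2$, and
\[
B(\xi_1,\xi_2)=\frac32\big(\wh\W(\xi_1)+\wh\W(\xi_2)\big)+\frac{(\xi_1-\xi_2)^2}{2}\,\frac{\wh\W(\xi_2)-\wh\W(\xi_1)}{\xi_1^2-\xi_2^2}.
\]
For \eqref{nem} and \eqref{gau}, $\wh\W$ is a smooth, positive and decreasing function of $\xi^2$, and $\xi\wh\W'$ is bounded. So $B$ is continuous, positive, and bounded uniformly in $\lambda$.

Let $\Sigma$ be the set of pairs $(\lambda,v)\in(0,\lambda_+(c))\times(1+H^2_{\rm even})$ such that $v$ is the real profile of a soliton with $\wh\eta\ge0$.

\begin{lemma}\label{lem:cone}
{\rm(i)} $\Sigma$ is open in the set of even solutions to \eqref{G}.

{\rm(ii)} For $\lambda\le\lambda_-(c)$, the unique soliton belongs to $\Sigma$.

{\rm(iii)} The projection $\Sigma\to(0,\lambda_+(c))$ is proper.
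\end{lemma}

\begin{proof}
(i) By \eqref{fourier}, $\wh\eta(\xi)$ is jointly continuous in $\xi$ and in the solution. At a point of $\Sigma$, the set $\{\wh\eta>0\}$ is open, nonempty, symmetric and stable under addition, so it is $\R$. Given $\Xi$ large, nearby solutions therefore have $\wh\eta>0$ on $[-\Xi,\Xi]$. For them, \eqref{fourier} gives $m^-\le2\mathcal T(m^+,m^-)$, so
\[
\|\wh\eta^{\,-}\|_1\le C\Xi^{-2}\|\wh\eta\|_1\|\wh\eta^{\,-}\|_1 .
\]
Since $\|\wh\eta\|_1\le C\|\eta\|_{H^1}$, this forces $\wh\eta^{\,-}=0$ if $\Xi$ is large enough.

(ii) The argument in (i) also applies along the path $\W^t$ used in the proof of Theorem~\ref{thm:unique}. So the condition $\wh\eta\ge0$ is open and closed in $t$. It holds at $t=0$, by \eqref{local}.

(iii) Let $(\lambda_n,v_n)\in\Sigma$ with $\lambda_n\to\lambda\in(0,\lambda_+(c))$. As $\wh\eta_n\ge0$, we have $\|\eta_n\|_\infty=\eta_n(0)<1$. By \eqref{TW} and interpolation, $u_n$ is bounded in $W^{3,\infty}(\R)$. Then $F_n$ is bounded, and $v_n$ is bounded away from zero by \eqref{first}. Let $x_n$ be the number $x_0$ given by Lemma~\ref{lem:decay} for $u_n$. If $x_n$ is bounded, that lemma and \eqref{G} show that a subsequence converges in $\Sigma$.

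Suppose instead that $x_n\to\infty$. The nonnegative measures $m_n$ have mass less than one, and they are tight by \eqref{fourier}. Along a subsequence, $e^{ijx_n\xi}m_n$ converges narrowly to a measure $m^{(j)}$, for each $j\in\mathbb Z$. Each $m^{(j)}$ solves \eqref{fourier}, and its inverse Fourier transform is the local limit of $\eta_n(\cdot+jx_n)$. By Lemma~\ref{lem:decay}, $m^{(j)}=0$ for $|j|\ge2$, while $m^{(1)}\ne0$ because $Y_n(x_n)=\ve$.

We multiply $m_n$ by the Fej\'er kernel $\sum_{|j|<J}(1-|j|/J)e^{ij(x_n\xi+t)}\ge0$, and let $n\to\infty$ and then $J\to\infty$. This gives $m^{(0)}+2\Re(e^{it}m^{(1)})\ge0$ for all $t\in\R$, so $|m^{(1)}|\le\frac12m^{(0)}$. But if $|m^{(1)}|\le\vartheta m^{(0)}$, then
\[
|m^{(1)}|\le\mathcal T(|m^{(1)}|,|m^{(1)}|)\le\vartheta^2\,\mathcal T(m^{(0)},m^{(0)})=\vartheta^2m^{(0)} .
\]
Iterating from $\vartheta=1/2$ yields $m^{(1)}=0$, a contradiction.
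\end{proof}

The next proof uses the local structure of analytic sets, as in the bifurcation theory of Dancer \cite{Dan,BT}.

\begin{proposition}\label{prop:generic}
There is a set $E_c$, without accumulation points in $(0,\lambda_+(c))$, such that a symmetric nondegenerate soliton exists for every $\lambda\in(0,\lambda_+(c))\setminus E_c$. For $\lambda\in E_c$ there is at least one symmetric soliton.
\end{proposition}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be the set of nondegenerate solitons. The map $(\lambda,v)\mapsto\G(v)$ is analytic. Fix a point $p\in\Sigma$. By Lemma~\ref{lem:cone}(i) and a Lyapunov--Schmidt reduction, $\Sigma$ is identified near $p$ with the set of real points of a complex analytic set $\mathcal Z$ of finite dimension. A soliton is nondegenerate exactly when $L+\langle v',\cdot\rangle v'$ is invertible. This is an analytic family of Fredholm operators of index zero. So, near $p$, its invertibility is equivalent to $D\ne0$, for some analytic function $D$.

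Where $D\ne0$, the operator $L$ is invertible on even functions, so $\mathcal Z$ is a smooth curve with coordinate $\lambda$. Thus the irreducible components of the germ $(\mathcal Z,p)$ on which $D\not\equiv0$ are curves, and on them $D$ can vanish only at $p$. If such a curve is not invariant under conjugation, its only real point is $p$. If it is invariant, its Puiseux parametrization can be chosen real, and its real points form an arc through $p$. Hence, near $p$, the set $\Sigma_0\setminus\{p\}$ consists of an even number of half-branches ending at $p$, and $\lambda$ is strictly monotone on each of them.

In particular the closed set $\overline{\Sigma_0}\setminus\Sigma_0$ is discrete. By Lemma~\ref{lem:cone}(iii), its projection $E_c$ has no accumulation points in $(0,\lambda_+(c))$. Outside $E_c$, the number of points of $\Sigma_0$ over $\lambda$ is finite and locally constant. Its parity does not change across $E_c$, because the half-branches are even in number. This number equals one for $\lambda\le\lambda_-(c)$, by Theorem~\ref{thm:unique} and Lemma~\ref{lem:cone}(ii). So it is odd for all $\lambda\notin E_c$. The last assertion follows from Lemma~\ref{lem:cone}(iii).
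\end{proof}

\subsection{The Gaussian potential}
\begin{proof}[Proof of Theorem~\ref{thm:gau}]
Let $c<\gamma(\lambda)$. By Lemma~\ref{lem:black} and Proposition~\ref{prop:generic}, it suffices to show that every symmetric soliton satisfies \eqref{tail}, and then to apply Proposition~\ref{prop:glue}.

Here $\Delta_c(\zeta)=2e^{\lambda^2\zeta^2}-\zeta^2-c^2$. Since $\min_{t\in\R}(2e^{\lambda^2t}-t)=\gamma(\lambda)^2>c^2$, no zero has $\zeta^2\in\R$. A multiple zero would satisfy $\zeta=0$ or $\zeta^2+c^2=\lambda^{-2}$, so all zeros are simple. Let $\alpha$ be the supremum of those $a$ for which $|\eta|+|\eta'|=O(e^{-a|x|})$. By Lemma~\ref{lem:decay}, $\alpha>0$.

We claim that $\alpha<\infty$. Write $\Delta_c=(\zeta^2+c^2)(e^w-1)$, with $w=\lambda^2\zeta^2+\ln2-\log(\zeta^2+c^2)$, and let $\zeta=a+i\xi$ with $a$ large and $\xi\ge0$. Then $\Re w$ is decreasing in $\xi$. The set where $|\Re w|\le1$ is an interval on which $\xi=a+o(1)$ and $dw/d\xi=2\lambda^2a(i-1+o(1))$. On this interval, $\Im w$ stays within $1+o(1)$ of its value at the point where $\Re w=0$. That value is continuous in $a$ and tends to infinity, so it is an odd multiple of $\pi$ along a sequence $a\to\infty$. For these $a$ we have $|e^w-1|\ge1/2$, and hence $|\Delta_c(\zeta)|\ge|\zeta|^2/4$ on the whole line $\Re\zeta=a$.

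On the other hand, $|F|\le C(|\eta|+|\eta'|)$ on $\R$. This follows from \eqref{first} where $\eta\le1/2$, and from the boundedness of $F$ elsewhere. If $\alpha=\infty$, Plancherel's identity on the lines above gives
\[
\|e^{ax}\eta\|_2+\|e^{ax}\eta'\|_2\le\frac Ca\|e^{ax}F\|_2\le\frac{C'}a\big(\|e^{ax}\eta\|_2+\|e^{ax}\eta'\|_2\big).
\]
For large $a$ this implies $\eta\equiv0$, which proves the claim.

For all $a<\alpha$ we have $V=O(e^{-a|x|})$, and so $F=O(e^{-2a|x|})$. Choose $b\in(\alpha,2\alpha)$ such that $\Delta_c$ has no zeros in $\alpha<\Re\zeta\le b$, and apply Lemma~\ref{lem:tail}. The terms with $\Re\zeta<\alpha$ vanish, because $\wc F=\Delta_c\wc\eta$ there. The terms with $\Re\zeta=\alpha$ do not all vanish, by the definition of $\alpha$ and the evenness of $\eta$. This is \eqref{tail}.
\end{proof}

\subsection{The nematic potential}
In this case \eqref{G} is an ODE system, and nondegeneracy is not needed. The argument below is a version of the classical one for reversible saddle-foci \cite{Dev,Har}.

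\begin{proof}[Proof of Theorem~\ref{thm:nem}]
Let $c<\gamma(\lambda)$. Equation \eqref{G} is equivalent to the analytic system
\[
v''=\Phi(1-v)-vV,\qquad\lambda^2V''=V-1+v^2,
\]
for bounded $X=(v,V,v',V')$, with $v>0$ if $c>0$. The system is reversible under the map $\mathcal R$ that changes the signs of $v'$ and $V'$. Let $e_+=(1,0,0,0)$. Let $e_-=e_+$ if $c>0$, and $e_-=-e_+$ if $c=0$. The eigenvalues at $e_\pm$ solve $(\zeta^2+c^2)(1-\lambda^2\zeta^2)=2$. As an equation in $\zeta^2$, this has discriminant $(1+c^2\lambda^2)^2-8\lambda^2<0$. So the eigenvalues are $\pm\zeta$ and $\pm\bar\zeta$, where $\zeta=\alpha+i\beta$ with $\alpha,\beta>0$. Every nonconstant orbit joining these equilibria gives a soliton. By Lemma~\ref{lem:black} and Proposition~\ref{prop:generic}, there is an orbit $\Gamma$ from $e_-$ to $e_+$.

Near $e_+$, choose a real-analytic function $q$, with values in $\C$, that vanishes on the local stable manifold and whose differential is a left eigenvector for $\zeta$. Set $p=q\circ\mathcal R$. Then $(p,q)$ are local coordinates in which $\mathcal R(p,q)=(q,p)$. In a small box $|p|,|q|\le\ve$, the system reads
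\[
q'=(\zeta+O(\ve))q,\qquad p'=-(\zeta+O(\ve))p .
\]
Take an analytic arc $\tau\mapsto X_\tau$ in the unstable manifold of $e_-$, whose points lie on distinct orbits, such that $X_0\in\Gamma$ is inside the box, with $q(X_0)=0$ and $p(X_0)\ne0$.

If $q(X_\tau)\equiv0$, all these orbits converge to $e_+$, and we are done. Otherwise $q(X_\tau)=\tau^j(A+o(1))$ for some $j\ge1$ and $A\ne0$, so the argument of $(q/p)(X_\tau)$ has a limit as $\tau\downarrow0$. For small $\tau>0$, the orbit starting at $X_\tau$ stays in the box until the time $x_\tau$ at which $|p|=|q|$. This time is continuous in $\tau$ and tends to infinity as $\tau\downarrow0$. Since $(\log(q/p))'=2\zeta+O(\ve)$, the argument of $q/p$ at time $x_\tau$ is continuous in $\tau$ and at least $\beta x_\tau-C$. Hence $p=q$ at time $x_\tau$ for a sequence $\tau\downarrow0$. These orbits meet the fixed set of $\mathcal R$, so they return to $e_-$. They give infinitely many distinct solitons.
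\end{proof}

\end{document}
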